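\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\A{\mathbb A}
\def\ba{\boldsymbol\alpha}\def\bp{\boldsymbol\varphi}
\def\x{\mathbf x}\def\dd{{\rm d}}

\begin{document}
\title[Exponential sums linear in one variable]{The main conjecture for exponential sums\\ linear in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the main conjecture for the mean values of every bivariate exponential sum whose phase is one variable times a general combination of given polynomials in the other. In particular, when $0\le d_1<\ldots<d_k$ and $s>0$, one has
\[
\int_{[0,1)^k}\biggl|\sum_{1\le h,z\le X}e(hz^{d_1}\alpha_1+\ldots+hz^{d_k}\alpha_k)\biggr|^s\dd\ba
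\ll X^\eps\bigl(X^s+X^{2s-k-d_1-\ldots-d_k}\bigr).
\]
The argument uses Vojta's height inequality, a proof of which has just appeared. By an elementary method independent of that inequality, we obtain square-root cancellation for $s\le\lfloor(d_1+\ldots+d_k)/2\rfloor-k+1$.
\end{abstract}
\maketitle

\section{Introduction}
Wooley \cite{Woo} has recently obtained sharp bounds for all moments of two families of bivariate exponential sums that are not translation-dilation invariant. Both families lie in a much wider class, for which he obtained sharp bounds in an initial range of moments. In this paper we treat every moment of every sum in that class.

Let $\varphi_1,\ldots,\varphi_k\in\Z[t]$ be linearly independent. Equivalently, their Wronskian $W_0(t;\bp)$ is not the zero polynomial. Write $\Phi(z;\ba)=\alpha_1\varphi_1(z)+\ldots+\alpha_k\varphi_k(z)$ and $e(\theta)={\rm e}^{2\pi{\rm i}\theta}$, and define
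\begin{equation}\label{1.1}
B_s(X;\bp)=\int_{[0,1)^k}\biggl|\sum_{1\le h\le X}\sum_{1\le z\le X}e\bigl(h\Phi(z;\ba)\bigr)\biggr|^s\dd\ba .
\end{equation}
This mean value is unchanged when $\bp$ is multiplied by a non-singular integral matrix. We therefore suppose throughout that the degrees $d_j=\deg\varphi_j$ satisfy $d_1<\ldots<d_k$. Put
\[
\Delta=d_1+\ldots+d_k\qquad\text{and}\qquad\sigma=\Delta+k=\tfrac12k(k+1)+\deg W_0 .
\]

\begin{theorem}\label{t1}
Let $\varphi_1,\ldots,\varphi_k\in\Z[t]$ be linearly independent. Then for all $s>0$ and $\eps>0$, one has
\begin{equation}\label{1.2}
B_s(X;\bp)\ll X^\eps\bigl(X^s+X^{2s-\sigma}\bigr).
\end{equation}
\end{theorem}

This is the main conjecture for the mean values \eqref{1.1}. Indeed, when $s\ge2$, the second moment and a neighbourhood of $\ba=\mathbf 0$ show that $B_s(X;\bp)\gg X^s+X^{2s-\sigma}$.

For general $\bp$, the bound \eqref{1.2} was known for $s\le k(k+1)/2$, by \cite[Theorem 1.2]{Woo}. It was known for all $s$ when $\varphi_j=t^{j-1}$ $(1\le j\le k)$, and when $\varphi_j=t^j$ $(1\le j\le k)$, by \cite[Theorems 1.1 and 1.3]{Woo}. Those results rest on the efficient congruencing estimates of \cite{WooEC}. See \cite{BW} for earlier work and \cite{WooSub} for a companion result in one variable. Theorem \ref{t1} allows any set of degrees to be missing. For example, its proof shows that
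\begin{equation}\label{1.3}
h_1z_1^d+\ldots+h_sz_s^d=0
\end{equation}
has $O(X^{s+\eps})$ solutions with $|h_i|\le X$ and $1\le z_i\le X$ in the full range $s\le d+1$.

We deduce Theorem \ref{t1} from a description of the polynomials that have many small fractional parts.

\begin{theorem}\label{t2}
Given $d$ and $\eps>0$, there is a number $L$ with the following property. Let $X\ge L$ and $R\ge X^\eps$, and let $P\in\R[t]$ have degree at most $d$. Suppose that $\|P(z)\|\le1/X$ for at least $R$ integers $z\in[1,X]$. Then there are polynomials $u,v\in\Z[t]$ of degree at most $L$, with $u$ non-constant, such that
\[
1\le u(y)\le X\quad\text{and}\quad|P(u(y))-v(y)|\le1/X
\]
for all real $y$ with $0\le y\le RX^{-\eps}$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} use Vojta's height inequality, stated as Theorem \ref{vojta} below. This was conjectured in \cite{Voj87,Voj98}, and a proof is given in the very recent preprint \cite[Theorem A]{OAI}. For an application to a different moment problem, see \cite{Tor}. We quote the inequality without having checked its proof. A reader who prefers to regard it as a conjecture should read Theorems \ref{t1} and \ref{t2} as conditional upon it. Our two remaining theorems do not depend on it, nor on efficient congruencing or decoupling.

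\begin{theorem}\label{t3}
Suppose that $0<s\le\lfloor\Delta/2\rfloor-k+1$. Then $B_s(X;\bp)\ll X^{s+\eps}$.
\end{theorem}

This already extends the range of \cite[Theorem 1.2]{Woo} whenever $\Delta\ge k(k+3)$, and hence, for each $k$, for all but finitely many sets of degrees. When $\Delta$ is large compared with $k$, it covers about half of the optimal range. For the equation \eqref{1.3}, it gives $O(X^{s+\eps})$ solutions as soon as $d\ge2s$. For bounds with fixed coefficients $h_i$, when $d$ is large in terms of $s$, see \cite{LRT}. Theorem \ref{t3} comes from an estimate for polynomial values in generalised arithmetic progressions.

\begin{theorem}\label{t4}
Suppose that $\Delta\ge1$. Let $\mathbf b_1,\ldots,\mathbf b_r\in\Q^k$ and $A_0,\ldots,A_r\ge1$. Let $Z$ be the set of integers $z\in[1,X]$ for which the equation
\[
n\bp(z)=v_1\mathbf b_1+\ldots+v_r\mathbf b_r
\]
has an integral solution with $0<|n|\le A_0$ and $|v_i|\le A_i$ $(1\le i\le r)$. Then
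\[
|Z|\ll X^\eps(A_0^kA_1\cdots A_r)^{1/\Delta},
\]
where the implicit constant depends only on $r$, $d_k$ and $\eps$.
\end{theorem}

Thus a progression of bounded rank and volume $V$ contains $O(X^\eps V^{1/d})$ of the powers $z^d$ with $1\le z\le X$. Bounds of this shape for ordinary arithmetic progressions appear in \cite{BD}.

In \S2 we use Vojta's inequality to bound the tangent spaces of a variety at its integral points, uniformly in the variety. The uniformity comes from fibred powers, an idea of Caporaso, Harris and Mazur \cite{CHM}. Theorem \ref{t2} is proved in \S3, and Theorem \ref{t1} in \S4. In \S5 we prove Theorem \ref{t4} by a version of the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}. Theorem \ref{t3} follows in \S6.

We take $X$ to be a large integer. Statements involving an unspecified $\eps$ hold for every $\eps>0$. Unless otherwise indicated, implicit constants may depend on $\eps$, $s$, $\bp$ and the parameters fixed in the statement at hand. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$, and $x_+=\max\{x,0\}$. Varieties are geometrically irreducible.

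\section{Tangent spaces at integral points}
We need only the following form of Vojta's inequality \cite[Theorem A]{OAI}. Here $h_E$ is a logarithmic height attached to the divisor $E$, and $\mathcal N_D$ is the sum over the finite places of the local heights attached to $D$.

\begin{theorem}\label{vojta}
Let $Y$ be a smooth projective variety over a number field, with canonical divisor $K_Y$. Let $D$ be a reduced divisor with simple normal crossings, possibly zero, let $A$ be ample, and let $\eps>0$. Then all rational points $x$ outside some proper closed subset of $Y$ satisfy
\[
h_{K_Y+D}(x)\le\mathcal N_D(x)+\eps h_A(x)+O(1).
\]
\end{theorem}

Let $V\subseteq\A^n$ be a variety over $\Q$ of dimension $m$, and let $\x\in\Z^n$ be a non-singular point of $V$. For $I\subseteq\{1,\ldots,n\}$ with $|I|=m$, denote by $p_I(\x;V)$ the minor with columns $I$ of a basis of the lattice $T_\x V\cap\Z^n$. These integers are determined up to a common sign, and have no common factor. We also write
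\[
\Pi_I(\x)=\prod_{i\in I}\max\{1,|x_i|\}.
\]

\begin{lemma}\label{l22}
Fix $V$ and $\eps>0$. Then all integral points $\x$ outside some proper closed subset of $V$ satisfy $p_I(\x;V)\ll(2+|\x|)^\eps\,\Pi_I(\x)$ for every $I$.
\end{lemma}

\begin{proof}
Resolve the singularities of the closure of $V$ in $(\mathbb P^1)^n$. This gives a smooth projective variety $Y$, birational to $V$, on which each $x_i$ is a morphism to $\mathbb P^1$. We may arrange that the union $D$ of the supports of the polar divisors $P_i$ of the $x_i$ has simple normal crossings. Then $\dd x_i$ is a regular section of $\Omega^1_Y(\log D)\otimes\mathcal O(P_i)$. Hence $\dd x_I=\bigwedge_{i\in I}\dd x_i$ is a regular section of $\mathcal O(K_Y+D+\sum_{i\in I}P_i)$.

Fix an adelic metric on $\mathcal O(K_Y+D)$. Since regular sections are bounded, there are constants $c_v$, equal to $1$ for all but finitely many places $v$, such that
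\begin{equation}\label{2.1}
\|\dd x_I(\x)\|_v\le c_v\prod_{i\in I}\max\{1,|x_i|_v\}
\end{equation}
at all rational points outside $D$.

Let $\x$ be an integral point of a dense open subset common to $V$ and $Y$. Let $\omega$ be the $m$-covector at $\x$ that takes the value $1$ on our basis of $T_\x V\cap\Z^n$, so that $\dd x_I(\x)=p_I(\x;V)\omega$. As the $p_I$ have no common factor, we find from \eqref{2.1} that $\|\omega\|_v\le c_v$ at each finite place. Applying \eqref{2.1} at the infinite place as well, we obtain
\[
h_{K_Y+D}(\x)=-\sum_v\log\|\omega\|_v\ge\log\bigl(|p_I(\x;V)|/\Pi_I(\x)\bigr)-O(1).
\]
The integrality of $\x$ gives $\mathcal N_D(\x)=O(1)$. Moreover, one has $h_A(\x)\ll\log(2+|\x|)$ on a dense open subset. The lemma now follows from Theorem \ref{vojta}.
\end{proof}

We next allow the variety to move with $X$. Call $V\subseteq\A^n$ \emph{$C$-bounded} if $n\le C$ and its ideal in $\Q[\x]$ is generated by at most $C$ polynomials of degree at most $C$, with integral coefficients of modulus at most $X^C$.

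\begin{lemma}\label{l23}
Given $C\ge1$ and $\eps>0$, there is a number $L$ with the following property. Let $X\ge L$, let $V$ be $C$-bounded, and let $|I|=\dim V$. Then the non-singular integral points $\x$ of $V$ with
\begin{equation}\label{2.2}
|\x|\le X^C\quad\text{and}\quad|p_I(\x;V)|>X^\eps\,\Pi_I(\x)
\end{equation}
lie on a hypersurface of degree at most $L$ that does not contain $V$.
\end{lemma}

\begin{proof}
By linear algebra, it does not matter whether the hypersurface has rational or complex coefficients. Suppose that the lemma fails. Then for each $\nu$ there are $X_\nu\ge\nu$ and $V_\nu$ such that any polynomial of degree at most $\nu$ vanishing on the corresponding set $S_\nu$ of points \eqref{2.2} vanishes on $V_\nu$. We may suppose that $n$ and $I$ do not depend on $\nu$. Let $\mathbf b_\nu\in\Z^M$ list the coefficients of the equations of $V_\nu$, where $M=O_C(1)$. Fix an integer $l$ with $l\eps>CM+1$.

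A polynomial of degree at most $\nu$ that vanishes on $S_\nu^l$ vanishes on $V_\nu^l$, as one sees by treating one factor at a time. Enumerate the polynomials $g\in\Q[\mathbf b,\x_1,\ldots,\x_l]$. For each $\nu$, take an initial segment of this list whose degrees sum to at most $\nu$, the length of the segment tending to infinity with $\nu$. Form the product of those members of the segment that do not vanish identically on the irreducible variety $\{\mathbf b_\nu\}\times V_\nu^l$. We may then choose a point
\[
\mathbf y_\nu=(\mathbf b_\nu,\x_{\nu,1},\ldots,\x_{\nu,l})\in\{\mathbf b_\nu\}\times S_\nu^l
\]
at which this product is non-zero. Thus, for each fixed $g$ and all large $\nu$, one has $g(\mathbf y_\nu)=0$ only if $g$ vanishes on $\{\mathbf b_\nu\}\times V_\nu^l$.

Pass to a subsequence along which each $g(\mathbf y_\nu)$ is either eventually zero or eventually non-zero. The polynomials of the first kind form a prime ideal, with zero set $\mathcal V$, say. The points $\mathbf y_\nu$ eventually lie in $\mathcal V$ and avoid any given proper closed subset. In particular, $\mathcal V$ is geometrically irreducible and Lemma \ref{l22} applies to these points.

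For large $\nu$ we have $\{\mathbf b_\nu\}\times V_\nu^l\subseteq\mathcal V$. Also, the equations with coefficients $\mathbf b$ hold on $\mathcal V$ for each $\x_i$. Hence the projection of $T_{\mathbf y_\nu}\mathcal V$ to the $\mathbf b$-coordinates has kernel $\bigoplus_iT_{\x_{\nu,i}}V_\nu$. Choose a set $J$ of $\mathbf b$-coordinates onto which the image of this projection maps isomorphically. Extend a basis of the integral points of the kernel to a basis of the whole tangent lattice. The minor indexed by $J$ and the $l$ copies of $I$ is then block triangular, and is a non-zero multiple of $\prod_ip_I(\x_{\nu,i};V_\nu)$. By Lemma \ref{l22}, therefore,
\[
\prod_{i=1}^l|p_I(\x_{\nu,i};V_\nu)|\ll X_\nu^{CM+1}\prod_{i=1}^l\Pi_I(\x_{\nu,i}).
\]
For large $\nu$ this contradicts \eqref{2.2}.
\end{proof}

\section{Polynomials with many small fractional parts}
We first show that a plane curve with many integral points has a polynomial parametrisation. Related uniformity statements, under the conjectures of Lang and Vojta, are due to Caporaso, Harris and Mazur \cite{CHM} and to Abramovich \cite{Abr}.

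\begin{lemma}\label{l31}
Fix $C\ge1$ and $\delta>0$, and let $X$ be large. Let $\mathcal C$ be a plane curve of degree at most $C$, defined and irreducible over $\Q$. Suppose that $\mathcal C$ contains a set $S$ of at least $X^\delta$ integral points of $[-X^C,X^C]^2$. Then there are $u,v\in\Q[t]$, of degree at most $C$ and with coefficients of height $X^{O(1)}$, such that all but $O(1)$ points of $S$ have the form $(u(y),v(y))$ with $y\in\Q$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem, the curve is geometrically irreducible and is determined by $O(1)$ points of $S$. It therefore has an equation with integral coefficients of size $X^{O(1)}$. We discard the $O(1)$ singular points from $S$.

Each auxiliary object below may be described by $O(1)$ polynomials of degree $O(1)$, with rational coefficients of height $X^{O(1)}$. To see this, note that the curve, together with one point of $S$, gives a point of height $X^{O(1)}$ in a fixed parameter space. A construction made at the generic point of a subvariety of this space specialises on a dense open subset. By Noetherian induction, finitely many formulae therefore cover all cases.

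Suppose first that the geometric genus is at least $2$. Theorem \ref{vojta} with $D=0$ shows that rational points are not dense on varieties of general type. By \cite[Theorem 1.1]{CHM}, the number of rational points on a smooth curve over $\Q$ of genus at least $2$ is then bounded in terms of the genus. This case therefore does not occur.

Suppose next that the genus is $1$. Let $g_1,\ldots,g_n$ generate the coordinate ring $\mathcal A$ of the normalisation of $\mathcal C$. After scaling, we may suppose that they are integral over the ring generated over $\Z$ by the two coordinates. They then take integral values of size $X^{O(1)}$ on $S$. Let $\partial$ be a nowhere vanishing vector field on the complete smooth curve. Then $\partial g_i\in\mathcal A$, and $\sum_ic_i\,\partial g_i=1$ for suitable $c_i\in\mathcal A$.

Let $f_0$ be a non-constant coordinate on $\mathcal C$, and put
\[
J=\lceil4C/\delta\rceil,\qquad\eta=\delta/(4J),\qquad T_j=X^{C-j\delta/4}.
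\]
For $0\le j\le J$ we construct a set $S_j\subseteq S$ with $|S_j|\gg X^{\delta-j\eta}$, and a function $f_j$ taking integral values of modulus at most $T_j$ on $S_j$. This function will be $\partial^jf_0$ times a non-zero rational of height $X^{O(1)}$. Since $\partial$ raises the order of every pole, the function $f_j$ is non-constant, and so takes each value $O(1)$ times. It follows that
\begin{equation}\label{3.1}
T_j\gg X^{3\delta/4},
\end{equation}
which is absurd for $j=J$.

Start with $S_0=S$, and suppose that $S_j$ and $f_j$ are given. Embed the normalisation by means of $(g_1,\ldots,g_n,f_j)$. A primitive integral tangent vector at $x\in S_j$ has the form
\[
\lambda_x(\partial g_1,\ldots,\partial g_n,\partial f_j)(x),\qquad\lambda_x\in\Q^\times .
\]
Let $M\le X^{O(1)}$ be a common denominator of $c_i$, $\partial g_i$ and $\partial f_j$, written as polynomials in $g_1,\ldots,g_n$. Then $M/\lambda_x$ is an integer, by primitivity, and so is $M\lambda_x=\sum_iMc_i(x)\cdot\lambda_x\partial g_i(x)$. Thus $M\lambda_x$ divides $M^2$, and $\lambda_x$ takes $O(X^\eta)$ values.

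In view of \eqref{3.1}, we can cover $[-T_j,T_j]$ by $O(X^{\delta/2})$ intervals $[c,c+T_jX^{-\delta/2}]$ with $c\in\Z$, each of length at least $1$. For each interval, apply Lemma \ref{l23} to the curve embedded by $(g_1,\ldots,g_n,f_j-c)$, with $I=\{n+1\}$ and $\eps=\delta/4$. We find that
\[
|\lambda_x\partial f_j(x)|\le X^{\delta/4}\cdot T_jX^{-\delta/2}=T_{j+1}
\]
for all but $O(X^{\delta/2})$ points of $S_j$. Among the remaining points, let $S_{j+1}$ be the set on which $\lambda_x$ takes its most common value $\lambda$, and put $f_{j+1}=\lambda\,\partial f_j$. This completes the construction, and so excludes genus $1$.

The genus is therefore $0$. Since there is a non-singular rational point, the curve has a birational parametrisation $(G_1/G_0,G_2/G_0)$ by integral binary forms of degree $\deg\mathcal C$ with no common zero. By the Nullstellensatz, there is a positive integer $M\le X^{O(1)}$ such that $M$ times a power of either variable lies in the ideal that these forms generate over $\Z$. So if coprime integers $p,q$ give a point of $S$, then $G_0(p,q)$ divides $M$, and $|p|,|q|\le X^{O(1)}$.

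A multiple of $G_0$ by a positive integer of size $X^{O(1)}$ splits into linear forms whose coefficients are integers of a number field of bounded degree. At $(p,q)$, each such form takes a value that divides a fixed positive integer of size $X^{O(1)}$, and has all its conjugates of size $X^{O(1)}$. There are $O(X^\eps)$ such values, since there are $O(X^\eps)$ ideal divisors, and $(\log X)^{O(1)}$ units of logarithmic height $O(\log X)$. If two of the linear forms were independent, we would obtain $|S|\ll X^\eps$. Hence $G_0$ is a constant times a power of a rational linear form. A linear change of variables now gives the required polynomials.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
We may suppose that the coefficients of $P$ lie in $[0,1)$. Put $\eta=\eps/4$ and $Q=X^{d+1}$, and let $P^*\in\Z[t]$ be obtained by rounding down the coefficients of $QP$. If $a$ is an integer with $|a-P(z)|\le1/X$, where $1\le z\le X$, then $w=Qa-P^*(z)$ satisfies $|w|\le(d+2)Q/X$.

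Some interval $[c,c+X^{1-\eta}]$, with $c\in\Z\cap[1,X]$, contains $\gg RX^{-\eta}$ of the given integers $z$. Each of these yields an integral point $(x,a,w)$, with $x=z-c$, on the smooth surface
\[
w=Qa-P^*(c+x).
\]
The tangent lattice has a basis of the shape $(1,0,*)$, $(0,1,Q)$. Its minor in the coordinates $x,w$ is thus $Q$, whereas $\max\{1,|x|\}\max\{1,|w|\}\ll QX^{-\eta}$. By Lemma \ref{l23}, the points $(z,a)$ lie on a plane curve of bounded degree. We apply Lemma \ref{l31} to the component containing the most points. This gives polynomials $u,v$, and $\gg RX^{-\eta}$ rationals $y$ with distinct values $u(y)$, for which
\begin{equation}\label{3.2}
u(y),v(y)\in\Z,\qquad1\le u(y)\le X,\qquad|P(u(y))-v(y)|\le1/X.
\end{equation}

For a prime $p$, consider the set of $y\in\Q_p$ with $u(y),v(y)\in\Z_p$. It is a union of $O(1)$ discs, because the preimage of the unit disc of $\overline\Q_p$ under a non-constant polynomial is a union of discs centred at its roots. It equals $\Z_p$ unless $p$ divides a certain positive integer of size $X^{O(1)}$. By the Chinese remainder theorem, the first condition of \eqref{3.2} thus defines a union of $O(X^\eta)$ sets $y_0+q\Z$, with $y_0,q\in\Q$ and $q>0$. The other two conditions define a union of $O(1)$ real intervals.

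One of these progressions therefore meets one of these intervals in $\gg RX^{-2\eta}$ points. After an affine change of $y$, the polynomials $u$ and $v$ are integer-valued on $\Z$, and the inequalities of \eqref{3.2} hold on an interval $[0,Y]$ with $Y\gg RX^{-2\eta}$. Finally, replace $y$ by $C!\,y$, where the integer $C$ bounds the degrees. The coefficients then become integers, and the theorem follows.
\end{proof}

\section{The main conjecture}
Let $N(\ba)$ be the number of integers $z\in[1,X]$ with $\|\Phi(z;\ba)\|\le1/X$. When $s\in\mathbb N$, let $J_s(X)$ be the number of integral solutions of
\[
h_1\bp(z_1)+\ldots+h_s\bp(z_s)=\mathbf 0
\]
with $|h_i|\le X$ and $1\le z_i\le X$. The following elementary comparison plays the role of \cite[Lemma 3.2]{Woo}.

\begin{lemma}\label{l41}
When $s\in\mathbb N$, one has
\[
B_s(X;\bp)\ll(\log X)^sJ_s(X)\quad\text{and}\quad J_s(X)\ll X^s\int_{[0,1)^k}N(\ba)^s\,\dd\ba .
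\]
\end{lemma}

\begin{proof}
The Fej\'er kernel $K_H(\theta)=\sum_{|h|<H}(1-|h|/H)e(h\theta)$ is non-negative, and is $\gg H$ when $\|\theta\|\le1/(2H)$. Hence
\[
\biggl|\sum_{1\le h\le X}e(h\theta)\biggr|\le\min\Bigl\{X,\frac1{2\|\theta\|}\Bigr\}\ll\sum_{1\le2^i\le X}K_{2^i}(\theta).
\]
The Fourier coefficients of the last sum are $O(\log X)$, and vanish for $|h|>X$. The first estimate follows by orthogonality.

The function $K(\theta)=2X(1-2X\|\theta\|)_+$ has non-negative Fourier coefficients, which are $\gg1$ for $|h|\le X$. So $J_s(X)$ is at most a constant times the $s$-th moment of $\sum_zK(\Phi(z;\ba))$. Since this sum lies between $0$ and $2XN(\ba)$, the second estimate follows.
\end{proof}

\begin{lemma}\label{l42}
When $R\ge1$, the set of $\ba\in[0,1)^k$ with $N(\ba)\ge R$ has measure $O(X^\eps R^{-\sigma})$.
\end{lemma}

\begin{proof}
Put $Y=RX^{-\eps/\sigma}$. We may suppose that $1\le Y\le X$, and we must show that the measure is $O(Y^{-\sigma})$. If $N(\ba)\ge R$, then Theorem \ref{t2} provides $u,v\in\Z[t]$ of bounded degree, with $u=u_gt^g+\ldots+u_0$ of degree $g\ge1$, such that
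\[
|u(y)|\le X\quad\text{and}\quad|\Phi(u(y);\ba)-v(y)|\le1/X\qquad(0\le y\le Y).
\]
It suffices to treat each value of $g$ separately.

A polynomial of bounded degree with modulus at most $T$ on $[0,Y/2]$ has $i$-th coefficient $O(TY^{-i})$. Let $\ell_j(\ba;u)$ be the coefficient of $t^{gd_j}$ in $\Phi(u(t);\ba)$. Then
\begin{equation}\label{4.1}
u_i\ll XY^{-i}\quad(0\le i\le g),\qquad\|\ell_j(\ba;u)\|\ll X^{-1}Y^{-gd_j}\quad(1\le j\le k).
\end{equation}
In particular $Y^g\ll X$. Here $\ell_j$ is an integral linear form in $\alpha_j,\ldots,\alpha_k$. Its coefficient of $\alpha_j$ is $m_ju_g^{d_j}\ne0$, where $m_j$ is the leading coefficient of $\varphi_j$.

Suppose that $g\ge k$. We use only the form $\ell_k=m_ku_g^{d_k}\alpha_k$. There are $O(XY^{-g})$ choices for $u_g$, so the measure in question is
\[
\ll XY^{-g}\cdot X^{-1}Y^{-gd_k}\le Y^{-k(d_k+1)}\le Y^{-\sigma}.
\]

Suppose instead that $g\le k-1$. There are $O(X^{g+1}Y^{-g(g+1)/2})$ choices for $u$. For each of them, the triangular system in \eqref{4.1} confines $\ba$ to a set of measure $O(X^{-k}Y^{-g\Delta})$. Every $\ba$ under consideration is counted at least $Y/2$ times, since \eqref{4.1} holds for each of the distinct polynomials $u(t+b)$ with $b\in\Z\cap[0,Y/2]$. As $X^{g+1-k}\le Y^{g+1-k}$, the measure is
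\[
\ll Y^{-1}X^{g+1-k}Y^{-g(g+1)/2-g\Delta}\le Y^{-k-g(g-1)/2-g\Delta}\le Y^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
A dyadic dissection and Lemma \ref{l42} show that the $\sigma$-th moment of $N(\ba)$ is $O(X^\eps)$. By Lemma \ref{l41}, both $J_\sigma(X)$ and $B_\sigma(X;\bp)$ are therefore $O(X^{\sigma+\eps})$. H\"older's inequality now gives \eqref{1.2} for $s<\sigma$. For $s>\sigma$ we use $B_s(X;\bp)\le X^{2(s-\sigma)}B_\sigma(X;\bp)$.
\end{proof}

\section{Polynomial values in generalised progressions}
From now on we make no use of Theorem \ref{vojta}. Let $Z$ be a set of integers in $[1,X]$, and let $M$ be a subspace of the space $\Q^Z$ of functions on $Z$. Denote by $\mathcal H(M)$ the largest modulus of a maximal minor of a basis of the lattice $M\cap\Z^Z$, with $\mathcal H(\{0\})=1$. Given a fixed integer $K$, put
\[
M^{(i)}=\{f:f,zf,\ldots,z^if\in M\}\qquad\text{and}\qquad\kappa(M)=\sum_{i=1}^K\dim M^{(i)}.
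\]
Call $M$ \emph{$R$-spread} if each of its non-zero elements is non-zero at $R$ or more points. When $\dim M\le K$, we can make $M$ $R$-spread by deleting fewer than $KR$ points of $Z$. Indeed, deleting the support of an offending function lowers the dimension. We call this process \emph{pruning}.

\begin{lemma}\label{l51}
Fix $K$ and $0<\eta<1$, and let $X$ be large. If $M$ is $R$-spread and has dimension $m\le K$, then
\[
\mathcal H(M)\ge T^{\kappa(M)},\qquad\text{where}\quad T=\max\{1,R^{1-\eta}(2X^\eta)^{-m}\}.
\]
\end{lemma}

\begin{proof}
We use induction on $m+|Z|$. We may suppose that $m\ge1$, that $T>1$, and that no point of $Z$ is a common zero of $M$. Then $|Z|\ge R>X^\eta$. On average over the primes $p\in(X^\eta,2X^\eta]$, the number of pairs in $Z^2$ that are congruent modulo $p$ is $|Z|+O(|Z|^2X^{-\eta}\log X)$. We can thus choose such a prime for which no residue class contains more than $|Z|/(2K)$ points of $Z$.

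Put $\mathcal L=M\cap\Z^Z$, so that $\mathcal L/p\mathcal L$ embeds in $\mathbb F_p^Z$. Call a residue class bad if it contains the support of a non-zero element of $\mathcal L/p\mathcal L$. At most $m$ classes are bad. So some class $\xi$ that is not bad contains at least $R/(2p)$ points of $Z$. By pruning, we find a non-empty subset $Z'$ of this class on which the restriction $M'$ of $M$ is $R'$-spread, where $R'=R/(2Kp)$. Note that $M'\ne\{0\}$, and that
\begin{equation}\label{5.1}
(R')^{1-\eta}\ge R^{1-\eta}/p.
\end{equation}
Let $M_0$ be the kernel of the restriction map. This map sends $M^{(i)}$ into $(M')^{(i)}$ with kernel $M_0^{(i)}$, and so $\kappa(M)\le\kappa(M_0)+\kappa(M')$.

Suppose that $M_0\ne\{0\}$. Extend a basis of $M_0\cap\Z^Z$ to a basis of $\mathcal L$. Block triangular minors show that $\mathcal H(M)\ge\mathcal H(M_0)\mathcal H(M')$. Both spaces have dimension less than $m$. By \eqref{5.1} and the inductive hypothesis, we obtain $\mathcal H(M)\ge T^{\kappa(M_0)+\kappa(M')}\ge T^{\kappa(M)}$.

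Now suppose that $M_0=\{0\}$. The groups $\mathcal L_i=(z-\xi)^i(M^{(i)}\cap\Z^Z)$ form a decreasing chain in $\mathcal L$. Since $\xi$ is not bad, the image of $\mathcal L_i$ in $\mathcal L/p\mathcal L$ has dimension $\dim M^{(i)}$. Hence there are $m$ elements of $\mathcal L$, independent modulo $p$, of which $\dim M^{(i)}$ lie in $\mathcal L_i$ for each $i\le K$. Their maximal minors on $Z'$ are divisible by $p^{\kappa(M)}$. They generate a subgroup of index prime to $p$, so the same divisibility holds for a basis of $\mathcal L$.

These minors are a common integral multiple of the coprime minors of a basis of $M'\cap\Z^{Z'}$. Therefore $\mathcal H(M)\ge p^{\kappa(M)}\mathcal H(M')$. By \eqref{5.1} and the inductive hypothesis,
\[
\mathcal H(M')\ge\max\{1,T/p\}^{\kappa(M')}\ge(T/p)^{\kappa(M)},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{l52}
Fix $d\ge0$ and $r\ge0$, and let $A_0,\ldots,A_r\ge1$. Let $n,a_1,\ldots,a_r$ be integer-valued functions on $Z$, and let $Q_1,\ldots,Q_r$ be real polynomials of degree less than $d$. Suppose that
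\[
0<|n|\le A_0\quad\text{and}\quad|a_l-nQ_l(z)|\le A_l\quad(1\le l\le r)
\]
on $Z$. Suppose also that $nz^d$ is a rational linear combination of $a_1,\ldots,a_r$ and the functions $nz^i$ with $0\le i<d$. Then $|Z|^d\ll X^\eps A_0A_1\cdots A_r$.
\end{lemma}

\begin{proof}
We may suppose that $d\ge1$ and that $Z$ is non-empty. Give the monomial $z^in^{b_0}a_1^{b_1}\cdots a_r^{b_r}$ the \emph{degree} $b_0+\ldots+b_r$ and the \emph{weight} $i+d(b_1+\ldots+b_r)$. Call it \emph{reduced} if $i<d$. Let $M_t$ be the space of functions spanned by the monomials of degree $t$ and weight less than $d(t+1)$. If such a monomial has $i\ge d$, then $b_0\ge1$, and the hypothesis on $nz^d$ lets us lower $i$ without raising the weight. So each of these monomials is a combination of reduced monomials of the same degree and no larger weight.

Let $D$ be a large integer, and let $K$ exceed both $dD$ and the number of reduced monomials of degree $D$. Put $R=|Z|/K$. By pruning, we pass to a non-empty subset of $Z$ on which $M_D$ is $R$-spread. We work on this subset, and write
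\[
m_t=\dim M_t\qquad\text{and}\qquad E=m_0+\ldots+m_{D-1}\ge1.
\]
When $i\le dt$ and $1\le t\le D$, one has $n^tM_{D-t}\subseteq M_D^{(i)}$. Hence $\kappa(M_D)\ge dE$.

Order the reduced monomials of each degree by weight, and then lexicographically. Call one of them \emph{basic} if, as a function, it is not a combination of its predecessors. The basic monomials of degree $t$ form a basis of $M_t$. A basic monomial remains basic when a factor $n$ or $a_l$ is removed. So at most $m_{D-t}$ basic monomials of degree $D$ are divisible by $a_l^t$, and likewise for $n^t$. The total exponent of each of $n,a_1,\ldots,a_r$ in our basis of $M_D$ is therefore at most $E$. In particular, $Dm_D\le(r+1)E$.

In a basic monomial, replace each $a_l$ by $a_l-nQ_l(z)$. This adds a real combination of monomials of smaller weight, and thus of earlier basic monomials. The maximal minors of the basis are unchanged, and so
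\[
\mathcal H(M_D)\le m_D!\,X^{dm_D}(A_0A_1\cdots A_r)^E.
\]
We compare this with Lemma \ref{l51} and take $E$-th roots. Since $R\le X$, the outcome is
\[
R^d\ll X^{d(K+1)\eta+d(r+1)/D}A_0A_1\cdots A_r.
\]
It remains to take $D$ large, and then $\eta$ small.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t4}]
We may suppose that $|Z|>d_k$. Choose one solution for each $z\in Z$, so that $n,v_1,\ldots,v_r$ become functions on $Z$. Let $V$ be the span of the $v_i$, let $U_j$ be that of $n\varphi_1,\ldots,n\varphi_j$, and let $P_d$ be that of the $nz^i$ with $0\le i<d$. Then
\begin{equation}\label{5.2}
U_k\subseteq V,\qquad U_j+P_{d_j}=P_{d_j+1},\qquad U_j\cap P_{d_j}=U_{j-1}.
\end{equation}

The space $\mathcal E=V+P_{d_k+1}$ has bounded dimension. By John's theorem, $\mathcal E\otimes\R$ carries a Euclidean norm comparable with the supremum norm. For a subspace $U\subseteq\mathcal E$, let $\det U$ be the covolume of $U\cap\Z^Z$. Minkowski's theorem gives $\det U\gg1$. We also have the familiar inequality
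\[
\det(U+U')\det(U\cap U')\le\det U\det U',
\]
which holds because the natural map $U/(U\cap U')\to(U+U')/U'$ preserves integrality and does not increase lengths. Define $\rho(U)$ to be the least value of $\det U'$ with $U\subseteq U'\subseteq\mathcal E$. Then $\rho$ satisfies the same inequality. By \eqref{5.2}, therefore,
\begin{equation}\label{5.3}
A_1\cdots A_r\gg\det V\ge\rho(U_k)\gg\prod_{j=1}^k\frac{\rho(U_j)}{\rho(U_{j-1})}\ge\prod_{j=1}^k\frac{\rho(P_{d_j+1})}{\rho(P_{d_j})}.
\end{equation}

Fix $d=d_j$, and choose $U\supseteq P_{d+1}$ with $\det U=\rho(P_{d+1})$. Project $U\cap\Z^Z$ to the orthogonal complement of $P_d$. Let $\lambda_1,\ldots,\lambda_t$ be the successive minima of the image, attained by $a_1,\ldots,a_t\in U\cap\Z^Z$. By Minkowski's second theorem, $\det U\asymp\lambda_1\cdots\lambda_t\det P_d$. The span of $P_d$ and those $a_i$ with $\lambda_i\le1$ has determinant at most $\det P_d\prod_i\min\{1,\lambda_i\}$. Hence
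\[
\frac{\rho(P_{d+1})}{\rho(P_d)}\gg\prod_{i=1}^t\max\{1,\lambda_i\}\gg X^{-\eps}A_0^{-1}|Z|^d,
\]
where the last step is Lemma \ref{l52} applied to $a_1,\ldots,a_t$. Inserting this bound into \eqref{5.3} proves the theorem.
\end{proof}

\section{Square-root cancellation by elementary means}
We regard the $h_i$ as the coordinates of a lattice point, as is usual for such equations (see, for example, \cite{BrD}). We then reveal the variables $z_m$ one at a time. Theorem \ref{t4} shows that few values of $z_m$ create new short lattice vectors.

\begin{proof}[The proof of Theorem \ref{t3}]
By H\"older's inequality and Lemma \ref{l41}, it suffices to show that $J_s(X)\ll X^{s+\eps}$ when $s$ is a natural number with
\begin{equation}\label{6.1}
s+k-1\le\Delta/2.
\end{equation}
Given $z_1,\ldots,z_s$, put
\[
\Lambda_m=\{\mathbf h\in\Z^m:h_1\bp(z_1)+\ldots+h_m\bp(z_m)=\mathbf 0\}\qquad(0\le m\le s).
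\]
We view these lattices as an increasing chain in $\Z^s$. Their successive minima $\lambda_{m,i}$ lie between $1$ and $X^{O(1)}$. The tuple $\mathbf z$ contributes $O(\prod_i\max\{1,X/\lambda_{s,i}\})$ to $J_s(X)$. Divide the tuples into $(\log X)^{O(1)}$ classes according to the ranks of the $\Lambda_m$ and the dyadic sizes of all the $\lambda_{m,i}$. Let $\mathcal Z$ be a class making the largest contribution.

It is enough to consider a sequence of values of $X$ along which the following hold. The ranks are constant, and $\lambda_{m,i}=X^{\mu_{m,i}+o(1)}$ on $\mathcal Z$. The largest number of values of $z_m$ that occur in $\mathcal Z$ with given $z_1,\ldots,z_{m-1}$ is $X^{c_m+o(1)}$, where $0\le c_m\le1$. Since $|\mathcal Z|\le X^{c_1+\ldots+c_s+o(1)}$, our task is to prove that
\begin{equation}\label{6.2}
\sum_{m=1}^s(1-c_m)\ge\sum_i(1-\mu_{s,i})_+.
\end{equation}

Let $\theta>0$ differ from all the $\mu_{m,i}$. Let $\Gamma_m$ be the set of integral points in the real span of those vectors of $\Lambda_m$ having length at most $X^\theta$. For large $X$ this lattice has rank $j_m$ and determinant $X^{\beta_m+o(1)}$, where
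\[
j_m=\sum_{\mu_{m,i}<\theta}1\qquad\text{and}\qquad\beta_m=\sum_{\mu_{m,i}<\theta}\mu_{m,i}.
\]
We have $\Gamma_{m-1}\subseteq\Gamma_m$. Put $w_m=j_m-j_{m-1}$. We claim that
\begin{align}
\beta_m-\beta_{m-1}&\ge(w_m-1)\theta,\label{6.3}\\
\Delta w_mc_m&\le\beta_{m-1}+(m+k-1)(\beta_m-\beta_{m-1}).\label{6.4}
\end{align}
Both inequalities are clear when $w_m=0$. So suppose that $w_m\ge1$, and put $\mu=(\beta_m-\beta_{m-1})/w_m$.

Let $\Gamma$ be the projection of $\Gamma_m$ to the orthogonal complement of $\Gamma_{m-1}$. It has rank $w_m$ and determinant $X^{w_m\mu+o(1)}$. Its real span is generated by projections of vectors attaining the minima with $\mu_{m,i}<\theta$, so $\mu<\theta$. The projection preserves the coordinate $h_m$.

Any vector of $\Lambda_{m-1}\setminus\Gamma_{m-1}$ has projection longer than $X^\theta$. Otherwise it could be reduced modulo $\Gamma_{m-1}$ to have length $O(X^\theta)$, whereas the next exponent $\mu_{m-1,i}$ exceeds $\theta$. The sublattice of $\Gamma$ on which $h_m=0$ therefore has rank $w_m-1$ and determinant $\gg X^{(w_m-1)\theta}$. As $h_m$ is integral, the determinant of $\Gamma$ is at least as large, and \eqref{6.3} follows. Moreover, Minkowski's theorem gives $\mathbf h\in\Gamma_m$ whose projection is non-zero and of length at most $X^{\mu+o(1)}$. For this vector, $0<|h_m|\le X^{\mu+o(1)}$.

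Now fix $z_1,\ldots,z_{m-1}$, and hence $\Gamma_{m-1}$. The vectors of $\Z^{m-1}$ orthogonal to $\Gamma_{m-1}$ form a lattice of rank $r=m-1-j_{m-1}$, with the same determinant as $\Gamma_{m-1}$. Choose independent vectors $\mathbf u_1,\ldots,\mathbf u_r$ in it with $|\mathbf u_1|\cdots|\mathbf u_r|\le X^{\beta_{m-1}+o(1)}$. The integers $v_i=\mathbf u_i\cdot\mathbf h$ satisfy $|v_i|\le|\mathbf u_i|X^{\mu+o(1)}$. Each vector $(\varphi_j(z_1),\ldots,\varphi_j(z_{m-1}))$ is a rational combination of the $\mathbf u_i$. Thus
\[
h_m\bp(z_m)=v_1\mathbf b_1+\ldots+v_r\mathbf b_r,
\]
where the $\mathbf b_i\in\Q^k$ do not depend on $z_m$. Theorem \ref{t4} now yields
\[
\Delta c_m\le\beta_{m-1}+(m+k-1-j_{m-1})\mu .
\]
By \eqref{6.3}, we have $j_{m-1}w_m\mu\ge(w_m-1)j_{m-1}\theta\ge(w_m-1)\beta_{m-1}$. Multiplying the last display by $w_m$ therefore gives \eqref{6.4}.

The right hand side of \eqref{6.4} telescopes, with sum $(s+k-1)\beta_s$. From \eqref{6.1} we deduce that $\sum_mw_mc_m\le\beta_s/2$. Since $\sum_mw_m=j_s$, this says that
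\begin{equation}\label{6.5}
\sum_{m=1}^sw_m(\theta)(1-c_m)\ge\sum_{\mu_{s,i}<\theta}\bigl(1-\tfrac12\mu_{s,i}\bigr).
\end{equation}

Although $w_m$ may exceed $1$, it is at most $1$ on average. Indeed, for all but finitely many $\Theta>0$, it follows from \eqref{6.3} that
\[
\int_0^\Theta w_m(\theta)\,\dd\theta=\Theta w_m(\Theta)-\bigl(\beta_m(\Theta)-\beta_{m-1}(\Theta)\bigr)\le\Theta .
\]
By continuity, the integral is at most $2$ when $\Theta=2$. Integrating \eqref{6.5} over $0<\theta<2$, we conclude that
\[
2\sum_{m=1}^s(1-c_m)\ge\tfrac12\sum_i(2-\mu_{s,i})_+^2\ge2\sum_i(1-\mu_{s,i})_+.
\]
This is \eqref{6.2}, and the theorem is proved.
\end{proof}

\end{document}
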